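# Proof of hyperbolicity in chaotic systems with multiple time delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop an analytical test for hyperbolicity of pulse-generating systems with any number of delayed feedback loops. It shows that every hyperbolic integer recurrence for phases is realized by a uniformly hyperbolic attractor of a modulated oscillator with delays. We then treat the three two-delay systems that Kuptsov and Kuznetsov tested numerically. In unbounded parameter regions with nonempty interior, the two modulated systems have partially hyperbolic attractors over a solenoid. The autonomous system has a uniformly hyperbolic attractor that is a suspension of the Fibonacci map. The proofs use no computer assistance.

*Keywords:* hyperbolic chaos; hyperbolicity test; Anosov dynamics; delay differential equations

## 1. Introduction

An attractor is uniformly hyperbolic when small perturbations of its trajectories split into exponentially growing and exponentially decaying components, with bounds common to all trajectories. A flow has one more component, directed along the trajectory. Such chaos survives small changes of the equations [2], but it is difficult to establish in a given model.

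Delayed feedback offers a simple way to design candidates [3]. An oscillator emits pulses, each of which grows from a weak seed formed by delayed copies of earlier pulses. If the seed is a monomial in these copies, the phases approximately obey a linear recurrence with integer coefficients. Generators with two delays were proposed on this basis in Refs. [4–6]. For the autonomous one, uniform hyperbolicity was conjectured in Ref. [6].

Hyperbolicity is usually checked through cones or angles. Cone conditions have given a computer-assisted proof for a system of ordinary differential equations [7], and analytical sufficient conditions for a solenoid are known [8]. The fast method of angles [9] was extended by Kuptsov and Kuznetsov to one delay [10] and then to several [1]. They found the angles separated from zero for all three generators. This computation samples a finite discretized trajectory, and their later paper [11] notes that a proof is missing. Rigorous results on chaos in delay equations typically concern symbolic dynamics near a transverse homoclinic orbit [12], as in the recent theorem on the Mackey–Glass equation [13]. That approach does not produce a hyperbolic attractor.

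In this paper we prove the conclusions of Ref. [1] for all three systems, in the asymptotic regime of long pulses and weak feedback. We also cover an arbitrary number of delays, identify the attractors topologically, and locate their Lyapunov exponents. For the autonomous system we derive a map for the pulse timing, which gives an explicit threshold for the second delay. To our knowledge, these are the first proofs of hyperbolicity for these systems. The constants that specify "long" and "weak" are not evaluated, so the particular numerical parameter sets of Ref. [1] are not certified.

The phase recurrences come from Refs. [4–6]. Reduction of pulsed solutions to finite-dimensional maps is a known technique [14], and the pulses of the delayed logistic equation were analyzed by Fowler [15]. Shilnikov and Turaev [16] obtained hyperbolic attractors from strongly dissipative limits of return maps.

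Section 2 relates tangent splittings to angles, and Sec. 3 presents the test. Section 4 applies it to an oscillator with any number of delays. The three particular systems are treated in Sec. 5, and Sec. 6 is a summary.

## 2. Tangent subspaces and angles for time-delay systems

Consider
$$\dot X=f[t,X(t),X(t-\tau_1),\dots,X(t-\tau_d)].\tag{1}$$
Here $f$ is polynomial in the state variables, with coefficients that are constant, or real analytic and $T$-periodic. A state is a continuous segment of length $\tau_d$, the longest delay. Let $P$ be the stroboscopic map or, in the autonomous case, a return map. An attractor is a compact invariant set that attracts a neighbourhood.

Along an orbit, let $\mathcal F_n$ be the propagator of the variational equation between successive section times. As in Ref. [1], it acts on the full tangent space.

A bounded sequence $(\mathcal F_n)_{n\in\mathbb Z}$ has a *gap of index $i$ at $\beta>0$* if there are projections $\Pi_n$ of rank $i$ with $\mathcal F_n\Pi_n=\Pi_{n+1}\mathcal F_n$, and constants $C$ and $\vartheta<1$, such that for all $l\ge0$
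$$\|\mathcal F_{n+l-1}\cdots\mathcal F_n(1-\Pi_n)\|\le C(\vartheta\beta)^l,$$
$$\|\mathcal F_{n+l-1}\cdots\mathcal F_nv\|\ge C^{-1}(\beta/\vartheta)^l\|v\|\quad\text{for }v\in\operatorname{ran}\Pi_n .$$
On an attractor we require the same constants for all orbits. We use the roughness theorem for exponential dichotomies [17, Sec. 7.6]: a gap persists, with its index, under perturbations of $\mathcal F_n$ uniformly smaller than a number depending only on $\beta,C,\vartheta$.

A gap at $1$ means uniform hyperbolicity of a stroboscopic map. Gaps at $\beta_-<1<\beta_+$ whose indices differ by one mean uniform hyperbolicity for a flow, and partial hyperbolicity for a map.

An attractor has *multipliers $\mu_1,\dots,\mu_k$ within $\eta$* if it has a gap of index $\#\{j:|\mu_j|>\beta\}$ at every $\beta\ge\eta$ that differs from all $|\mu_j|$ by at least $\eta$. Its Lyapunov exponents per step are then close to the numbers $\log|\mu_j|$, or at most $\log\eta$.

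**Lemma 1.** *Let $U_n,V_n$ be bounded sequences of operators. Then $\mathcal F_n=U_{n+1}V_n$ and $\mathcal F'_n=V_nU_n$ have the same gaps and indices. Also, a gap at $\beta^m$ for products of consecutive blocks of $m$ bounded operators gives a gap at $\beta$ for the operators themselves.*

*Proof.* Given projections $\Pi'_n$ for $\mathcal F'_n$, put
$$\Pi_n=U_n(\mathcal F'_n|_{\operatorname{ran}\Pi'_n})^{-1}\Pi'_{n+1}V_n.$$
This is a projection of the same rank, with $\Pi_nU_n=U_n\Pi'_n$ and $V_n\Pi_n=\Pi'_{n+1}V_n$. Invariance and both estimates follow from these identities. The converse is symmetric. For blocks, use the same formula with $U,V$ the products over the initial and final parts of a block. ∎

We may therefore use longer histories, Lipschitz histories, or another stroboscopic phase. Indeed, evolution over a few delays maps any of these spaces continuously into any other, which also transfers attraction of a neighbourhood.

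The propagator over time $\tau_d$ is also bounded from the Hilbert space of Ref. [1], with squared norm $|v(0)|^2+\int_{-\tau_d}^0|v|^2$, into the continuous functions. Thus gaps transfer to that space. There the angle $\theta_i$ of Ref. [1] satisfies $\sin\theta_i=1/\|\Pi_n\|$. Consequently, **a gap of index $i\ge1$ bounds $\theta_i$ away from zero on the whole attractor.**

We also need backward uniqueness. A solution of (1) bounded on $\mathbb R$ is real analytic (cf. [18]). Indeed, its translates $u(s)=X(s+\cdot)$ solve an ordinary differential equation with analytic right-hand side in the Banach space of bounded continuous functions. Hence such a solution is determined by any of its states.

## 3. Analytical test for hyperbolicity

We work along a sequence of problems in which a parameter $L$ tends to infinity. A quantity is *moderate* if it is $O(L^K)$ for some $K$, and *negligible* if it is $O(L^{-K})$ for every $K$. Both bounds are uniform in all other variables. We write $u\lesssim v$ if $|u|/v$ is moderate, and $u\approx v$ if the distance between $u$ and $v$ is negligible. This vocabulary, and the passage to derivatives in Step 1 below, come from Colombeau's theory [19].

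Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let
$$\chi(\zeta)=\zeta^d-k_1\zeta^{d-1}-\dots-k_d,\qquad k_j\in\mathbb Z,\quad k_d\ne0.$$
Denote by $\Sigma_\chi$ the set of two-sided sequences in $\mathbb T$ satisfying $\phi_n=\sum_jk_j\phi_{n-j}$, equipped with the shift. It is a torus if $|k_d|=1$, and a solenoid otherwise. Call $\chi$ hyperbolic if it has no root of modulus one.

The model map is
$$F(\phi,x)=(\mathbf A\phi+h(x),\,g(x))\quad\text{on }\mathcal M=\mathbb T^d\times\mathcal J,\tag{2}$$
where $\mathbf A\phi=(\phi_2,\dots,\phi_d,\sum_jk_j\phi_{d+1-j})$ and $\mathcal J$ is a fixed compact interval. We assume that $h'$ converges in $C^1$, and that $g$ converges in $C^2$ to a contraction $g_\infty$ of $\mathcal J$ into its interior. The variable $x$ may be absent.

Let $\iota$ map $\mathcal M$ into a Banach space $\mathcal X$, which may depend on $L$. Its values represent ideal pulse trains. Let $\mathcal U$ be the $r$-neighbourhood of $\iota(\mathcal M)$, with $r$ a negative power of $L$. Let $\varpi:\mathcal U\to\mathbb T^d\times\mathbb R$ satisfy $\varpi\iota\approx\mathrm{id}$. Finally, let $P$ be continuous, with a fixed iterate $Q=P^m$ defined on $\mathcal U$. The test has three conditions.

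* **(H1)** The maps $\iota,\varpi,Q$ are $C^2$ with moderate derivatives, and $Q(\mathcal U)$ is relatively compact.
* **(H2)** The distance from $Q\xi$ to $\iota(\mathcal M)$ is negligible for $\xi\in\mathcal U$.
* **(H3)** If $\xi\approx\iota(p)$, then $P\xi\approx\iota(Fp)$.

Only crude bounds on derivatives are required.

**Proposition.** *Fix $\eta>0$. For large $L$, the set $\Lambda=\bigcap_nQ^n(\mathcal U)$ is an attractor of $P$, with the following properties.*

1. *On $\Lambda$, $DQ$ has the gaps at $\beta^m$ prescribed, within $\eta$, by these multipliers: the roots of $\chi$, and the derivative of $g_\infty$ at its fixed point.*
2. *If $P|_\Lambda$ is injective and $\chi$ is hyperbolic, then $P|_\Lambda$ is conjugate to the shift on $\Sigma_\chi$.*
3. *Suppose that $P|_\Lambda$ is injective, $x$ is absent, and $\chi=(\zeta-1)\chi_1$ with $\chi_1$ nonconstant and hyperbolic. Then $P|_\Lambda$ is conjugate to a skew product over the shift on $\Sigma_{\chi_1}\times\mathbb T$, acting by circle homeomorphisms.*

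*Proof.* By (H1) and (H2), the closure of $Q(\mathcal U)$ is a compact subset of $\mathcal U$. Thus $\Lambda$ attracts $\mathcal U$ and consists of the points on full $Q$-orbits. It does not change if $r$ is reduced by a power of $L$. By (H3), the $Q$-invariant set $P\Lambda$ lies in $\mathcal U$, so $P\Lambda=\Lambda$.

*Step 1: reduction to the model.* A negligible map $\mathcal R$ with moderate second derivative has negligible first derivative on a slightly smaller domain. This follows from
$$\|D\mathcal R\|\le 2s^{-1}\sup\|\mathcal R\|+s\sup\|D^2\mathcal R\|,\qquad s=\sup\|\mathcal R\|^{1/2}.$$

Put $\pi=\varpi Q$. By (H3), $\pi\iota\approx F^m$, so after reducing $r$ the map $\pi$ takes values in $\mathcal M$. By (H2), $\mathcal R=Q-\iota\pi\approx0$. Both relations extend to first derivatives.

Choose a negligible $\delta>0$ with $\|\mathcal R\|,\|D\mathcal R\|\le\delta^2$. For $\|y\|\le1$ define
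$$\mathsf j(p,y)=\iota(p)+\delta y,\qquad \mathsf e(\xi)=(\pi\xi,\delta^{-1}\mathcal R\xi).$$
Then $Q=\mathsf j\mathsf e$, while
$$\widehat Q=\mathsf e\mathsf j\approx\big[(p,y)\mapsto(F^mp,0)\big]\quad\text{in }C^1.\tag{3}$$
The maps $\mathsf j,\mathsf e$ give a bijection between full orbits of $\widehat Q$ and of $Q$. Under it, the first component of $(p,y)$ is $\varpi\xi$.

*Step 2: gaps.* Along a full orbit, $x$ is negligibly close to the fixed point $x_*$ of $g$. Hence $D\widehat Q$ converges uniformly to a constant operator $\mathbf M^m\oplus0$, where the eigenvalues of $\mathbf M$ are the stated multipliers. Roughness and Lemma 1 prove assertion 1.

*Step 3: coding.* In case 2 put $\psi=\phi$ and $\chi_1=\chi$. In case 3 use the coordinates $\psi_j=\phi_{j+1}-\phi_j$ and $\varphi=\phi_1$. After a translation of $\psi$, the model at $x=x_*$ acts on $\psi$ by the hyperbolic companion matrix $\mathbf A_1$ of $\chi_1$.

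For $\xi\in\Lambda$, (H3) shows that the $\psi$-components of $\varpi P^n\xi$, $n\in\mathbb Z$, form a pseudo-orbit of $\mathbf A_1$ with negligible errors. The equation $u_{n+1}=\mathbf A_1u_n+\text{error}_n$ has a unique bounded solution. It gives a unique nearby full orbit $\bar\psi(\xi)\in\Sigma_{\chi_1}$, which depends continuously on $\xi$. The map $\bar\psi$ intertwines $P$ with the shift.

By compactness, it remains to show that $\xi\mapsto(\bar\psi(\xi),\varphi(\xi))$ is bijective. In case 2, omit $\varphi$ in what follows.

*Step 4: bijectivity.* Fix $\bar\psi$ and $\varphi_0$. We seek a full orbit of $\widehat Q$ for which $u_n=(\psi_n-\bar\psi_{mn},x_n-x_*,y_n)$ satisfies $\sup\|u_n\|\le\varrho$, with $\varrho$ small and fixed. Lifting $\varphi_n$ to $\mathbb R$, the equations become
$$u_{n+1}=\mathbf Hu_n+N_n(u_n,\varphi_n),\qquad \varphi_{n+1}=\varphi_n+b_n+\mathbf lu_n+N'_n(u_n,\varphi_n).$$
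Here $\mathbf H$ is hyperbolic, $\mathbf l$ is a bounded functional, and $(b_n)$ is bounded. By (3), $N_n(0,\varphi)\approx0$, and $N_n,N'_n$ have Lipschitz constants $O(\varrho)+o(1)$.

Rewrite the first equation with the exponentially decaying Green function of $\mathbf H$, and sum the second from $n=0$. The resulting operator preserves $\sup\|u_n\|\le\varrho$. It contracts the metric
$$\sup_n\beta^{-|n|}\|\Delta u_n\|+\delta_1\sup_n\beta^{-|n|}|\Delta\varphi_n|$$
if we choose successively $\beta>1$ close to $1$, $\delta_1$ small, $\varrho$ small and $L$ large. Thus the required orbit exists and is unique. Its code is $\bar\psi$, because two full orbits of $\mathbf A_1^m$ that stay $2\varrho$-close coincide. ∎

The theorems below assert the existence of a large constant $N$. If no $N$ worked, counterexamples for $N=1,2,\dots$ would form a sequence with $L\to\infty$ and negligible feedback strength. It therefore suffices to verify the test along such sequences.

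## 4. Modulated oscillator with multiple time delays

Let $\gamma$ be real analytic and $1$-periodic, positive on $(0,s_1)$ and negative on $(s_1,1)$. Write $a^{[k]}=a^k$ for $k\ge0$, and $a^{[k]}=\bar a^{|k|}$ for $k<0$. Consider
$$\dot a=[\gamma(t/T)-|a|^2]a+\epsilon f(t),\qquad f(t)=\prod_{j=1}^da(t-\tau_j)^{[k_j]},\tag{4}$$
with $a,\epsilon\in\mathbb C$. Fix $\alpha\in(0,s_1]$ and
$$0<\kappa<\min\Big\{\int_0^\alpha\gamma,\ \int_{s_1}^1|\gamma|\Big\}.\tag{5}$$

**Theorem 1.** *For every $\eta>0$ there is $N$ with the following property. Let*
$$T\ge N,\qquad e^{-\kappa T}\le|\epsilon|\le T^{-N},\qquad \tau_j=(j-\alpha_j)T,\quad \alpha\le\alpha_j\le s_1.$$
*Then the stroboscopic map of (4) has an attractor whose multipliers, within $\eta$, are the roots of $\chi$. If $\chi$ is hyperbolic, the attractor is uniformly hyperbolic and conjugate to the shift on $\Sigma_\chi$. If $\chi=(\zeta-1)\chi_1$ as in the Proposition, it is partially hyperbolic and conjugate to an extension of the shift on $\Sigma_{\chi_1}$ by circle rotations.*

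For example, $\chi=\zeta^d-2$ gives $d$ positive Lyapunov exponents, and $\chi=\zeta^3-\zeta-1$ gives an Anosov automorphism of the three-torus.

*Proof.* Take $L=T$, with $\epsilon$ negligible. Put $\Gamma(s)=\int_0^s\gamma$ and $E(t)=e^{T\Gamma(t/T)}$. Choose $0<b<1-s_1$ with $\Gamma(-b)>\kappa$. Then choose $0<\nu<\min(\alpha,b,1-b-s_1)$ with $\Gamma(\alpha-\nu)>\kappa$.

One stage is the interval $[-bT,(1-b)T]$. Let $\mathcal X$ consist of the continuous histories on the preceding interval of length $dT$. Define the weight
$$W=\min(1,|\epsilon|E)\ \text{ on }[-bT,s_1T],\qquad W=1\ \text{ elsewhere}.$$
Note that $|\epsilon|\le W\le1$.

*Free pulses.* For $t\ge0$, the equation without feedback has the solutions
$$a_S(t)=|\epsilon|SE(t)\Big(1+2|\epsilon S|^2\int_0^tE^2\Big)^{-1/2}.$$
Suppose $S$ and $1/S$ are moderate. Then $a_S$ is bounded, has moderate derivative in $S$, and is negligible at $t=0$ and $t=(1-b)T$. Since $E$ increases on $[0,s_1T]$, the formula gives $W\lesssim|a_S|\lesssim W$ there. The choice of $\nu$ gives
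$$a_S\approx e^{i\arg S}a_1\quad\text{for }(\alpha-\nu)T\le t\le(1-b)T.\tag{6}$$

Define the seed of a history, and its ideal modulus, by
$$S(\xi)=\frac{\epsilon}{|\epsilon|}\int_{-\nu T}^{\nu T}\frac{f(s)}{E(s)}\,ds,\qquad S_*=\int_{-\nu T}^{\nu T}\frac{\prod_ja_1(\alpha_jT+s)^{|k_j|}}{E(s)}\,ds.$$
The first integral involves only the history. The number $S_*$ is moderate, and integration over $[-1,0]$ shows that $1/S_*$ is moderate too.

Subtract from $a_{S_*}$ the larger of its values at $0$ and $(1-b)T$, take the positive part, and extend by zero. Call the resulting Lipschitz function $R$. Set
$$\iota(\phi)(t)=\sum_{j=1}^de^{i\phi_{d+1-j}}R(t+jT).$$
Let $\varpi$ read the arguments of $\xi(\alpha T-jT)$. Both maps have moderate derivatives. Moreover,
$$S(\iota\phi)\approx S_*\exp i\Big(\sum_jk_j\phi_{d+1-j}+\arg\epsilon\Big).\tag{7}$$
This identifies the model map $F$. For a sufficiently high negative power $r$ of $T$, we have $|S(\xi)|\ge S_*/2$ on $\mathcal U$.

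*One stage.* Let $\xi\in\mathcal U$ and $S=S(\xi)$. The cubic damping keeps $a$, and hence $f$, bounded by a constant. We claim that
$$|a|\le|\xi(-bT)|+\text{negligible}\ \text{ on }[-bT,0],\qquad a\approx a_S\ \text{ on }[0,(1-b)T].\tag{8}$$
The first assertion follows from $\gamma\le0$. For the second, let $t_-<0<t_+$ be the points of $[-bT,s_1T]$ where $E=|\epsilon|^{-1/2}$.

The variable $u=a/(|\epsilon|E)$ obeys
$$\dot u=-|a|^2u+(\epsilon/|\epsilon|)f/E.$$
It is negligible at $-bT$, stays negligible until $t_-$, and is moderate until $s_1T$. In particular, $a\lesssim W$ throughout the stage. On $[t_-,t_+]$ we have $|a|^2\lesssim|\epsilon|$. Since $1/E$ is negligible outside $[t_-,t_+]$ and also outside $[-\nu T,\nu T]$, we obtain $u(t_+)\approx S$. Hence $a(t_+)/a_S(t_+)\approx1$, and both functions are negligible on $[0,t_+]$.

On $[t_+,s_1T]$, the function $\Delta=\log(a/a_S)$ satisfies
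$$\dot\Delta=-|a_S|^2(e^{2\operatorname{Re}\Delta}-1)+\epsilon f/a.$$
The first term cannot increase $|\Delta|$. The second is $\lesssim|\epsilon|^{1/2}$ while $|\Delta|\le1$. Thus $\Delta\approx0$.

After $s_1T$, the inequality $\gamma\le0$ and monotonicity of $a\mapsto|a|^2a$ give $\frac d{dt}|a-a_S|\le|\epsilon f|$. This proves (8).

*Derivatives.* The Jacobian $\mathbf J(t)$ of the undelayed part is symmetric, with largest eigenvalue $\gamma-|a|^2$. Its propagator therefore satisfies
$$\|Y(t,s)\|\le\exp\int_s^t(\gamma-|a|^2)\lesssim W(t)/W(s),\qquad s\le t.\tag{9}$$
To check the last bound, consider three intervals. On $[-bT,0]$ the exponential is at most $E(t)/E(s)\le W(t)/W(s)$. On $[0,s_1T]$ it is at most $2|a_S(t)/a_S(s)|$, by (8). Afterwards it is at most $1$.

The delayed terms of the variational equation have coefficients $O(|\epsilon|)=O(W)$. By variation of constants, each step of length $(1-s_1)T$ increases $\sup|v|/W$ by at most a moderate factor. The number of steps is bounded, so first variations satisfy $v\lesssim W\|v_0\|$. Second variations in unit directions solve the same equation with sources $\lesssim W$. Hence the first two derivatives of $P$ are moderate.

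*The test.* Equations (7) and (8) give (H3). Together with the derivative bound, they let us reduce $r$ so that the analysis applies for $m=2d$ stages. After $d$ stages, every pulse in the history satisfies (6). The next $d$ seeds therefore have modulus $\approx S_*$, and their pulses start from negligible values. This gives (H2). The Arzelà–Ascoli theorem completes (H1), and analyticity gives injectivity on $\Lambda$.

Finally, if $\chi(1)=0$, then (4) is invariant under $a\mapsto e^{i\theta}a$. This symmetry fixes $\bar\psi$ and adds $\theta$ to $\varphi$, so the fibre maps are rotations. ∎

## 5. Hyperbolicity of particular systems

### 5.1. Van der Pol oscillator with two delays

The first system of Ref. [1], introduced in Ref. [4], is
$$\ddot X-[A\cos(2\pi t/T)+B-X^2]\dot X+\omega_0^2X=\epsilon X(t-T/2)X(t-3T/2)\dot X(t-3T/2).\tag{10}$$
Fix $0\le B<A$. After a time shift, $\gamma(t/T)=\frac12[A\cos(2\pi t/T)+B]$ has the form used in Sec. 4, with $s_1\ge1/2$. Fix $\kappa$ satisfying (5) with $\alpha=1/2$.

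**Theorem 2.** *For every $\eta>0$ there is $N$ such that, if*
$$T\ge N,\qquad e^{-\kappa T}\le\epsilon\le T^{-N},\qquad\omega_0\ge T^N,$$
*the stroboscopic map of (10) has a partially hyperbolic attractor with multipliers $-2$ and $1$ within $\eta$. It is conjugate to a skew product with circle fibres over the solenoid $\Sigma_{\zeta+2}$.*

*Proof.* Write $\omega=\omega_0$ and $u=ae^{i\omega t}$. Substitute $X=\sqrt2(u+\bar u)$ and $\dot X=\sqrt2\,i\omega(u-\bar u)$. With subscripts denoting the two delayed values, the exact equation is
$$\dot a=(\gamma-|a|^2)a+\epsilon e^{-5i\omega T/2}\bar a_1a_2^2+\sum_{l=-4,-2,2}e^{il\omega t}f_l.\tag{11}$$
Each $f_l$ is a combination, with bounded constant coefficients, of $\gamma\bar a$, cubic undelayed monomials, and $\epsilon$ times cubic delayed monomials. Without the sum, this is (4) with $\chi=(\zeta-1)(\zeta+2)$. The stroboscopic map also multiplies the history by $e^{i\omega T}$, which changes only the constant $h$ in (2).

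Use Lipschitz histories with the norm $\sup|\xi|+\omega^{-1/2}\operatorname{Lip}\xi$. Let $\tilde a$ solve the truncated equation with the same history, and let $Y$ be its propagator (9). Put $V(t)=\sup_{s\le t}|a-\tilde a|/W$.

While $V\le1$, we have $a,\dot a,f_l\lesssim W$ and $\dot f_l\lesssim\omega^{1/2}W$. Integration by parts gives
$$\int_{-bT}^tY(t,s)e^{il\omega s}f_l\,ds\lesssim\omega^{-1/2}W(t).$$
Variation of constants now yields
$$V(t)\lesssim\omega^{-1/2}+V(t)^2+V(t-T/2).$$
Since $\omega^{-1/2}$ is negligible, a continuity argument on each half of the stage gives $V\approx0$. Thus (8) holds for (11).

The undelayed Jacobian of (11) differs from $\mathbf J$ by a negligible term plus $\sum e^{il\omega t}\mathbf J_l(t)$, where $\mathbf J_l$ and $\dot{\mathbf J}_l$ are bounded. Let $\widehat Y$ be its propagator, and put $Z_0=\sup_{s\le t}\|\widehat Y(t,s)\|W(s)/W(t)$. Duhamel's formula and integration by parts give
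$$Z_0\le\text{moderate}+\text{negligible}\cdot Z_0.$$
Hence $\widehat Y$ satisfies the final bound in (9), and the estimates for variations carry over.

On a new stage, the solution and its variations have moderate Lipschitz constants, which contribute negligibly to the chosen norm. The derivatives of states in $Q(\mathcal U)$ are equicontinuous, giving compactness. Conditions (H1)–(H3) now follow as in Sec. 4. ∎

Equation (10) has the phase symmetry only after averaging. We therefore claim that its central exponents are small, not that they vanish.

### 5.2. Stuart–Landau oscillator with two delays

The second system, from Ref. [5], is
$$\dot a=(\gamma_0+\gamma_1\cos\Omega t-|a|^2)a+\epsilon\,a(t-\tau)^3\,\bar a(t-\tau_1)^2 .$$
For $|\gamma_0|<\gamma_1$ this is (4), with $T=2\pi/\Omega$, $s_1=\pi^{-1}\arccos(-\gamma_0/\gamma_1)$ and $\chi=(\zeta-1)(\zeta-2)$. Theorem 1 applies when $1-\tau/T$ and $2-\tau_1/T$ lie in $(0,s_1]$.

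The values $\gamma_0/\gamma_1=0.1$, $\Omega\tau=5$, $\Omega\tau_1=11$ of Ref. [1] meet this condition. For small $\Omega$ and $\epsilon$ in the stated range, the attractor is thus partially hyperbolic with multipliers $2$ and $1$ within $\eta$. Its quotient by the phase symmetry is the Smale–Williams solenoid.

### 5.3. Autonomous generator with two delays

Write the third system [6] in terms of $z=X+iY$, with time measured in units of $1/\mu$:
$$\dot z=\big[i\omega+\tfrac12(1-|z(t-\lambda)|^2)\big]z+\varepsilon z(t-\lambda)z(t-\sigma).\tag{12}$$
In the notation of Ref. [1], $\omega=\omega_0/\mu$, $\lambda=\mu\tau_1$, $\sigma=\mu\tau_2$ and $\varepsilon=\epsilon/\mu$. Put
$$\ell=\log(1/\varepsilon),\qquad c=2\lambda+2\ell+3\log\lambda-\log2\pi-\sigma.$$

**Theorem 3.** *Let $\omega$ range over a bounded set, and $c$ over a compact subset of $(-\infty,\,2\log2-2)$. Let $x_*<\log2$ solve $2x_*-e^{x_*}=c$. For every $\eta>0$ there is $N$ such that, if*
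$$\lambda\ge N,\qquad N\lambda\le\ell\le e^\lambda/5,$$
*then (12) has a uniformly hyperbolic attractor. The attractor has a global cross-section whose first return map is conjugate to the Fibonacci map $(\phi_1,\phi_2)\mapsto(\phi_2,\phi_1+\phi_2)$ of $\mathbb T^2$. Its multipliers, within $\eta$, are*
$$\frac{1+\sqrt5}2,\qquad 1,\qquad\frac{1-\sqrt5}2,\qquad e^{x_*}-1.$$

The rest of this section gives the proof. Take $L=e^\lambda$. Then $\varepsilon$ is negligible, $\ell/\lambda\to\infty$, and $\ell,\sigma$ are moderate. Passing to a subsequence, we may assume that $c$ and $\omega$ converge.

*The free pulse.* Let $\rho$ solve
$$\rho(t)=e^{t-I(t-\lambda)},\qquad I(y)=\int_{-\infty}^y\rho.$$
It exists on $(-\infty,0]$ by contraction in the norm $\sup e^{-t}|\rho|$, and it extends by steps. The function $Z=e^{i\omega t}\rho^{1/2}$ solves (12) with $\varepsilon=0$. Successive substitution gives
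$$e^t\exp(-e^t/L)\le\rho(t)\le e^t,\qquad e^y-\frac{e^{2y}}{2L}\le I(y)\le e^y.\tag{13}$$
Thus $Z$ and its first two derivatives are moderate for $t\le3\lambda$. Also $I(\lambda)\ge L/2$, so $|Z|\le L^{3/2}e^{-L/4}$ on $[2\lambda,3\lambda]$. In particular, $Z/\varepsilon$ is negligible there.

The next seed will be expressed through
$$\mathcal K(s)=\frac{Z(3\lambda)Z(s-\lambda)}{Z(s)},\qquad \Psi(x)=\int_0^{3\lambda}\mathcal K(s)Z(s-\lambda-\log\lambda+x)\,ds.$$

**Lemma 2.** *In $C^2$ on compact intervals,*
$$\lambda L^{-1}e^{-3i\omega\lambda}\Psi(x)\to\sqrt{2\pi}\,\exp\big[i\omega x+(x-e^x)/2\big].$$

*Proof.* Put $s=2\lambda+y$ and $w=Le^{-I(y)}$, so that $dw=-\rho(y)w\,dy$. The equation for $\rho$ gives
$$\mathcal K=e^{2i\omega\lambda}(Lw)^{1/2}e^{-q/2},\qquad q=\int_y^\lambda e^uw(u)\,du=\int_{w(\lambda)}^{w}\frac{e^u}{\rho(u)}\,dw(u).$$
By (13), $1\le e^u/\rho(u)\le e$ for $u\le\lambda$, and $w(\lambda)\to0$. Hence $q\ge w-1$. Moreover,
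$$\lambda L^{-1/2}|\mathcal K|\,dy=\frac{\lambda}{\rho(y)}\,w^{-1/2}e^{-q/2}\,|dw|.\tag{14}$$

For fixed $w>0$, (13) gives $e^y=\lambda-\log w+o(1)$. Therefore $y-\log\lambda\to0$, $\lambda/\rho(y)\to1$ and $q\to w$.

For $w\le L^{1/2}$ we have $\rho(y)\ge I(y)/e\ge\lambda/(2e)$, so the density in (14) is at most $Cw^{-1/2}e^{-w/2}$. For $w>L^{1/2}$, the kernel $\mathcal K$ is negligible. By dominated convergence, the measure (14) in the variable $y-\log\lambda$ tends weakly to a point mass at zero. Its total mass tends to $\int_0^\infty w^{-1/2}e^{-w/2}dw=\sqrt{2\pi}$.

Finally, $Z(\lambda+y)=L^{1/2}e^{i\omega\lambda}V_\lambda(y)$, where $V_\lambda(y)=\exp[i\omega y+(y-I(y))/2]$. For $y\le\lambda$ we have $I\ge e^y/2$ and $|I'|,|I''|\le e^y$. Also $I,I',I''\to e^y$ locally uniformly. Thus $V_\lambda$ and its first two derivatives are uniformly bounded on $(-\infty,\lambda]$ and converge locally uniformly. Integrating $V_\lambda(x+y-\log\lambda)$ against (14) proves the lemma. ∎

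**Lemma 3.** *Let $z(t_a)=e^{i\phi}e^{(1/2+i\omega)(t_a-t_b)}$ be negligible, with $t_b-t_a$ moderate. Suppose that $z\lesssim|z(t_a)|$ on $[t_a-\lambda,t_a]$, and that $z(t-\sigma)$ is moderate on $[t_a,t_b]$. Then $z(t)/[e^{i\phi}Z(t-t_b)]\approx1$ on $[t_a,t_b]$.*

*Proof.* Shift time so that $t_b=0$, and put $\Delta=\log(z/e^{i\phi}Z)$. Then $\Delta(t_a)\approx0$ and
$$\dot\Delta=-\tfrac12\big(|z(t-\lambda)|^2-\rho(t-\lambda)\big)+\varepsilon z(t-\lambda)z(t-\sigma)/z(t).$$
While $|\Delta|\le1$, the last term is negligible. The first term is negligible until $t_a+\lambda$, and at most $Ce^{t-\lambda}|\Delta(t-\lambda)|$ afterwards. Since $\int_{-\infty}^0e^{t-\lambda}dt=1/L$, we obtain $\sup|\Delta|\approx0$. ∎

*Phase space.* Use continuous histories on $[-\ell-\sigma,-\ell]$, with the norm
$$\|\xi\|=\sup|\xi|+\varepsilon^{-1/2}\sup_{[-\ell-2\lambda,-\ell]}|\xi|.$$
The section is $|\xi(-\ell)|=\varepsilon^{1/2}$. Let $\widetilde Z$ be $Z$ smoothly cut off between $2\lambda$ and $3\lambda$. For $x$ in a compact interval $\mathcal J$, put
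$$D(x)=\sigma-\lambda-\log\lambda+x,\qquad \iota(\phi_1,\phi_2,x)(t)=e^{i\phi_1}\widetilde Z(t+D(x))+e^{i\phi_2}e^{(1/2+i\omega)t}.$$
This describes a completed pulse and the beginning of the next one, separated by the time $D(x)=2\ell+\lambda+O(\log\lambda)$.

The map $\varpi$ reads $\phi_2=\arg\xi(-\ell)+\omega\ell$. It finds $(\phi_1,x)$ by solving $\xi(-D(0))=e^{i\phi_1}Z(x)$, which is possible because $(\log\rho)'\to1$ on compact intervals. Both $\iota$ and $\varpi$ have moderate derivatives.

To define $P$ on an open set, first multiply $\xi$ by $\varepsilon^{1/2}/|\xi(-\ell)|$. This retraction onto the section has moderate derivatives. Then follow the solution to the first time $t_r>3\lambda$ with $|z(t_r)|=\varepsilon^{1/2}$.

*One pulse.* Let $\xi\in\mathcal U$ lie on the section, and let $\phi$ be its phase $\phi_2$. Lemma 3 gives $z/(e^{i\phi}Z)\approx1$ on $[-\ell,0]$.

On $[0,3\lambda]$, the real part of the coefficient of $z(t)$ in (12) is at most $1/2$. Each of the three steps of length $\lambda$ therefore amplifies the difference $z-e^{i\phi}Z$ by only a moderate factor. Thus $z\approx e^{i\phi}Z$ there.

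Let $Y(t,s)=\exp\int_s^t[i\omega+\frac12(1-|z(u-\lambda)|^2)]\,du$. For $0\le s\le t\le3\lambda$ it is moderate, and it equals $Z(t)/Z(s)$ up to a negligible relative error. Variation of constants gives
$$z(t)=Y(t,0)z(0)+\varepsilon\int_0^tY(t,s)z(s-\lambda)\xi(s-\sigma)\,ds.\tag{15}$$
Hence $z\lesssim\varepsilon$ on $[2\lambda,3\lambda]$, and
$$z(3\lambda)/\varepsilon\approx e^{i\phi}S(\xi),\qquad S(\xi)=\int_0^{3\lambda}\mathcal K(s)\xi(s-\sigma)\,ds.$$
We have $S(\iota(\phi_1,\phi_2,x))\approx e^{i\phi_1}\Psi(x)$. By Lemma 2, $|S|$ is comparable to $L/\lambda$ on $\mathcal U$ when $r$ is small enough.

Define $\phi'$ and $x'$ by
$$\varepsilon e^{i\phi}S(\xi)=e^{i\phi'}e^{(1/2+i\omega)(3\lambda-D(x'))}.\tag{16}$$
Then $x'$ is bounded, and $\phi',x'$ have moderate derivatives in $\xi$. Apply Lemma 3 again, with $t_a=3\lambda$. It shows that the return is transversal, with $t_r\approx D(x')-\ell$ and $\frac d{dt}\log|z|\approx1/2$ there.

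The new history begins at $t_r-\sigma\ge-\ell-2\lambda$. On its part before $-\ell$, both $z$ and $Z$ are negligible. On its last $2\lambda$ time units, Lemma 3 controls the relative error. Therefore
$$P\xi\approx\iota(\phi,\phi',x').\tag{17}$$

For ideal histories, (16) gives the model (2), with $\chi=\zeta^2-\zeta-1$ and
$$g(x)=3\lambda+2\ell-2\log|\Psi(x)|-D(0),\qquad h(x)=\big(0,\ \arg\Psi(x)+\omega g(x)+\text{const}\big).$$
By Lemma 2, $h'$ converges in $C^1$, and $g$ converges in $C^2$ to the timing map
$$g_\infty(x)=c-x+e^x.\tag{18}$$
Its fixed point $x_*$ has multiplier $e^{x_*}-1\in(-1,1)$. Take $\mathcal J$ to be a small interval centred at $x_*$. After reducing $r$, (17) gives $P(\mathcal U)\subset\mathcal U$, together with (H2) and (H3).

*Derivatives.* Define
$$W(t)=\begin{cases}e^{t/2},&-\ell-2\lambda\le t\le0,\\ |Z(t)|+\varepsilon,&0<t\le3\lambda,\\ \varepsilon e^{(t-3\lambda)/2},&3\lambda<t\le t_r+1.\end{cases}$$
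Then $\varepsilon\le W\lesssim1$, and $W\lesssim\varepsilon^{1/2}$ on the last interval. Lemma 3 and (15) give $z\lesssim W$.

We also have $Y(t,s)\lesssim W(t)/W(s)$ for $s\le t$. On the outer intervals this follows from $|Y|\le e^{(t-s)/2}$. On the middle interval, $|Y(t,s)Z(s)|\le2|Z(t)|$ and $Y\lesssim1$ suffice.

With subscripts denoting delays, the variational equation is
$$\dot v=\big[i\omega+\tfrac12(1-|z_\lambda|^2)\big]v-z\operatorname{Re}(\bar z_\lambda v_\lambda)+\varepsilon z_\sigma v_\lambda+\varepsilon z_\lambda v_\sigma.$$
Throughout the stage, $z_\sigma$ and $v_\sigma$ are taken from the initial history. Thus, for some integer $K$, the function $\hat v=|v|/W$ satisfies
$$\hat v(t)\le L^K\Big(\|v_0\|+\int_{-\ell}^t\Theta(s)\hat v(s-\lambda)\,ds\Big),\qquad \Theta(s)=W(s-\lambda)^2+\frac{\varepsilon W(s-\lambda)}{W(s)}.$$
The function $\Theta$ is moderate. Its integral outside $[-K\lambda,4\lambda]$ is at most $L^{-K-1}$ plus a negligible quantity, so that part can be absorbed into $\sup\hat v$ on the left. The remaining interval takes $K+4$ delay steps. Hence $v\lesssim W\|v_0\|$.

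Second variations in unit directions have sources $\lesssim W$, and so obey the same bound. The evolution over one stage, at fixed final time, therefore has moderate first and second derivatives in our norm.

Take $m=3$. Three returns last longer than $2\sigma$, and after that time the semiflow is jointly $C^2$ in time and initial state. Equation (12) and its variation show that $\dot z,\ddot z,\dot v$ are moderate on the final history, and $\lesssim\varepsilon^{1/2}$ on its last $2\lambda$ units. At the return, the time derivative of $|z|^2/\varepsilon$ is $\approx1$. The implicit function theorem therefore gives moderate bounds on $DQ$ and $D^2Q$. Compactness follows from the Arzelà–Ascoli theorem, so (H1) holds.

*Return to the flow.* Between two returns, $|z|>\varepsilon^{1/2}$ on $(-\ell,0]$ and $|z|<\varepsilon^{1/2}$ on $[3\lambda,t_r)$. States at times in $[0,3\lambda]$ contain a value of order one within their last $3\lambda$ units, while states in $\Lambda$ do not. Thus $P$ is the first return map to $\Lambda$. It is injective by analyticity, and the Proposition gives the conjugacy. By transversality, the union of the trajectories through $\Lambda$ attracts a neighbourhood.

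Split the tangent space into the flow direction and the tangent space of the section. The propagator over three returns is then block triangular. Its diagonal blocks are $1$ and the restriction of $DQ$, which has the gaps of $DQ$ by Lemma 1. Rescaling the first summand makes the off-diagonal block arbitrarily small. Roughness and Lemma 1 then give the stated gaps, with the additional multiplier $1$. This proves Theorem 3. ∎

The threshold for $c$ is sharp for these pulse trains. Equation (17) holds for any bounded $c$ and any compact $\mathcal J$. If $c>2\log2-2$, then $g_\infty(x)-x\ge c+2-2\log2>0$. For large $\lambda$, the offset $x$ of a train started from an ideal history therefore leaves $\mathcal J$ after a bounded number of pulses.

The timing multiplier $e^{x_*}-1$ varies with $c$ and approaches $-1$ as $c\to-\infty$. This suggests an origin for the exchange of negative exponents observed in Ref. [6], and for the exponent $-0.013$ reported in Ref. [1]. At those parameter values, this interpretation is only heuristic.

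## 6. Summary

We have given an analytical test for hyperbolicity of pulse trains in time-delay systems. It requires an accurate description of one pulse and only polynomial bounds on derivatives. It yields a uniform tangent splitting, positive lower bounds for the angles on the entire attractor, and a topological conjugacy.

With any number of delays, the modulated oscillator (4) realizes every hyperbolic integer recurrence. For the three systems tested in Ref. [1], both $\theta_1$ and $\theta_2$ are proved to stay away from zero in the stated parameter regions. The two modulated systems have partially hyperbolic attractors over solenoids. The autonomous system has the Anosov dynamics conjectured in Ref. [6], with pulse timing governed by the map (18). Certifying the specific parameter sets of Ref. [1] remains open.
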